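# The complete list of scaling limits for the Gibbs states on distance-regular graphs with classical parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koohestani, Obata and Tanaka expressed the scaling limits for the Gibbs states on growing distance-regular graphs with classical parameters and base $q\ne1$ in terms of four numbers. We determine which values of these numbers occur. The limits are exactly those of the Grassmann, bilinear forms, half dual polar, alternating forms, dual polar and Hermitian forms graphs, and we list the admissible Gibbs parameters. We also show that, for fixed $q\ge2$ and large diameter, $q$ is a prime power and $\alpha\in\{0,q-1,q,q+\sqrt q\}$.

## 1 Introduction

In quantum probability theory the adjacency matrix of a graph is a random variable, and one asks for its limit distribution as the graph grows. Hora [13, 14] found such limits for several families of distance-regular graphs, in the vacuum state and then in the Gibbs state. The method of quantum decomposition turns these results into quantum central limit theorems; see [15].

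Koohestani, Obata and Tanaka [18] treated all graphs with classical parameters $(d,q,\alpha,\beta)$ and $q\neq1$. Their main theorem says that every limit is governed by $q$, $\alpha$ and two real numbers, but it does not say which values occur. There are two obstacles. The graphs are not classified, and new families are still being found [22]. Also, it was not known in general when the Gibbs functional is positive, although Voit [26] settled this for certain infinite graphs, including the infinite Grassmann graphs.

Our main result, Theorem 2.2, lists the limits exactly. It shows that no graph with classical parameters, known or unknown, can produce a new one.

This requires new restrictions on the graphs, for which the closest earlier work is as follows.

- For $q\ge2$, Koolen, Ge, Lv and Yang [19] proved that $\alpha<q^2(q+1)+1$ if $d\ge9$. They conjectured that, for large $d$, one has $\alpha\le q+\sqrt q$, and $\alpha\le q$ unless $q$ is a square. They verified this for $q\le100$. Further results for $q=2$ are in [10].
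- Lv and Koolen [20], improving on work of Metsch, identified the graphs for which $\beta/q^d$ is large. The limits studied here have $\beta=O(|q|^d)$.
- For $q\le-2$, Weng's classification [29] leaves one family open. Vanhove [25] showed that hemisystems would give examples. A published nonexistence proof relies on a misquoted lemma; see [1].

We prove a stronger form of the conjecture of [19], with a threshold on $d$ that depends on $q$. We also exclude Weng's remaining family for large $d$.

Our main tools are Terwilliger's identities [23, 24], large cliques in the manner of Bose–Laskar and Metsch, and Hrushovski's coarse dimension [16]. Bays and Breuillard [2] used this dimension to construct projective geometries in another setting. The geometries that we find are familiar from the characterizations of the Grassmann and bilinear forms graphs; see [4, Chapter 9].

Section 2 gives the background and states the main theorem. Section 3 concerns positivity, and Section 4 treats $q<0$. Section 5 develops the clique structure for $q>0$, which is applied to $\alpha=0$ in Section 6 and to $\alpha>0$ in Section 7. Section 8 completes the proof and gives the examples.

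## 2 Graphs with classical parameters and their scaling limits

Let $\Gamma$ be a distance-regular graph with vertex set $X$ and diameter $d\ge3$. We use the standard notation $\partial$, $\Gamma_i(x)$, $A_i$, $k_i$, $p^h_{ij}$ of [4], with $\Gamma(x)=\Gamma_1(x)$. Put $[i]=(q^i-1)/(q-1)$. The graph has *classical parameters* $(d,q,\alpha,\beta)$ if
$$b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i]\nu_i,\qquad \nu_i:=1+\alpha[i-1].$$
Then $q$ and $(q+1)\alpha$ are integers, and we assume $|q|\ge2$. We have
$$k=\beta[d],\qquad a_1=\beta-1+\alpha([d]-1),\qquad a_i=[i]\bigl(a_1-\alpha(q+1)[i-1]\bigr).$$
The eigenvalues are $\theta_j=q^{-j}b_j-[j]$, with projections $E_j$ and multiplicities $m_j$.

Let $K_t=\sum_it^iA_i$. The functional $B\mapsto\operatorname{tr}(K_tB)/|X|$ is the *Gibbs state* when $t$ lies in $\pi(\Gamma)=\{t:K_t\text{ is positive semidefinite}\}$. By [18, Proposition 3.1], $q^{-i}\in\pi(\Gamma)$ for all $i\ge0$. Write $(t;q)_j=\prod_{i<j}(1-tq^i)$. Formula (5.3) of [18] says that the eigenvalue of $K_t$ on $E_j$ is
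$$\lambda_j(t)=(t;q)_j\sum_{\ell=0}^{d-j}\frac{b_jb_{j+1}\cdots b_{j+\ell-1}}{c_1c_2\cdots c_\ell}\,(tq^{-j})^\ell. \tag{2.1}$$

For $\alpha\ne0$ we also need $m_1$. Put
$$\epsilon=\alpha+1-q,\quad u=\alpha q^d-\epsilon q,\quad v=(q-1)\beta+\alpha-\epsilon q,\quad e_1=(q-1)(\alpha-q),\quad e_2=q(1-q).$$
Formula (4.4) of [18] becomes
$$\alpha^2(q-1)m_1=\frac{\bigl(uv+\epsilon q(u+v+e_2)\bigr)(u+e_1)(v+e_1)}{uv}.$$
Expanding, we see that
$$W:=\frac{\epsilon qe_1(u+v+e_1)(u+v+e_2)}{uv} \tag{2.2}$$
is rational with denominator bounded in terms of $q$. It is an integer if $\alpha$ is.

The adjacency matrix $A$ has mean $tk$ and variance $\Sigma^2=k(1-t)(1+t+ta_1)$ in the Gibbs state.

**Assumption 2.1.** The graph $\Gamma$ runs through a sequence with $d\to\infty$, and $t\in\pi(\Gamma)$ satisfies $\Sigma^2>0$. The limits $\omega_i=\lim c_ib_{i-1}/\Sigma^2$ and $\alpha_i=\lim(a_{i-1}-tk)/\Sigma$ exist, and all $\omega_i$ are positive.

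These limits determine the scaling limit. Only countably many limits are involved, so the nets of [18] give nothing more than sequences.

By [18, Theorem 3.5], on a subsequence $q$ and $\alpha$ are constant, $k\to\infty$, and
$$a_1/\sqrt k\to\sigma,\qquad t\sqrt k\to\gamma,\qquad 1+\gamma\sigma>0,\qquad \frac{\beta}{\alpha[d]}\to\xi\ne0\quad(\text{if }\alpha\ne0).$$
Conversely, these conditions imply that the limits in Assumption 2.1 exist, with
$$\omega_i=\frac{c_i}{1+\gamma\sigma},\qquad \alpha_i=\frac{[i-1]\sigma-\gamma}{\sqrt{1+\gamma\sigma}}.$$

The dual polar graph ${}^2\!A_{2d-1}(r)$ has two sets of classical parameters. In the next theorem we use $(d,r^2,0,r)$.

**Theorem 2.2.** *Under Assumption 2.1, one of the following holds on a subsequence.*

1. *$q$ is a prime power, $\alpha\in\{q-1,q\}$, and $\xi\in\{1,q,q^2,\dots\}$.*
2. *$q=r^2$ for a prime power $r$, $\alpha\in\{q-1,q+r\}$, and $\xi\in\{r,1/r\}$.*
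3. *$q$ is a prime power, $\alpha=0$, the integer $\beta=q^e$ is constant with $2e\in\mathbb Z$, and $d$ has constant parity.*
4. *$q=-r$ for a prime power $r$, $\alpha=q-1$, and $\beta=-q^d-1$.*

*In cases 1 and 2,*
$$\sigma=\sqrt\alpha\,(\xi^{1/2}+\xi^{-1/2}),\qquad \frac{(q-1)\gamma}{\sqrt{\alpha\xi}}\in[0,q]\cup\{q^2,q^3,\dots\}.$$
*In case 3, with $\eta=q^{(d+e)/2}$,*
$$\sigma=0,\qquad\gamma\sqrt{q-1}\in\{0\}\cup\eta q^{\mathbb Z}\cup(-\eta^{-1}q^{\mathbb Z}).$$
*In case 4, $\sigma=0$ and $|\gamma|\sqrt{r+1}\in\{0\}\cup r^{\mathbb Z}$.*

*Conversely, every quadruple $(q,\alpha,\sigma,\gamma)$ in this list is attained by one of the six families named in the abstract.*

**Corollary 2.3.** *Fix $q\ge2$. If a graph has classical parameters $(d,q,\alpha,\beta)$ and $d$ is sufficiently large, then $q$ is a prime power and $\alpha\in\{0,q-1,q,q+\sqrt q\}$. The last value occurs only for square $q$.*

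We repeatedly use the Veblen–Young theorem in this form: a finite linear space in which every triangle lies in a subspace that is a projective plane of order $n\ge2$ is a projective space. If its dimension is at least three, then $n$ is a prime power.

## 3 Positivity of the Gibbs state

Let $I_d=[0,q^{1-d}]\cup\{q^{-i}:0\le i<d\}$.

**Proposition 3.1.** *If $q\ge2$, then $\pi(\Gamma)\cap[0,\infty)=I_d$. If also $\alpha=0$, then $\pi(\Gamma)=I_d\cup(-\beta^{-1}I_d)$, and either $\beta^2$ is a power of $q$ or $\beta^2\ge q^{d-1}$.*

*Proof.* For $t\ge0$ the sum in (2.1) is positive, and $(t;q)_j\ge0$ for all $j\le d$ exactly when $t\in I_d$.

If $\alpha=0$, the $q$-binomial theorem gives $\lambda_j(t)=(t;q)_j(-\beta t;q)_{d-j}$, which determines $\pi(\Gamma)$. In particular $K_{-1/\beta}$ is positive semidefinite. So is its entrywise square, and hence $\beta^{-2}\in I_d$. ∎

**Proposition 3.2.** *Let $q$ and $\alpha\ne0$ be constant, and let $d\to\infty$ and $\beta/(\alpha[d])\to\xi\neq0$. Suppose that $t\in\pi(\Gamma)$ and $\xi tq^d\to z\ne0$. Then $z>0$ if $q>0$, and $z\in-q^{\mathbb Z}$ if $q<0$.*

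*Proof.* By (2.1), $\lambda_{d-n}(t)$ tends to $P_n\prod_{i>n}(1-zq^{-i}/\xi)$, where
$$P_n=\sum_{\ell=0}^nA_{n,\ell}\,q^{-\ell^2}(zq^n)^\ell,\qquad A_{n,\ell}=\prod_{h<\ell}\frac{(1-q^{h-n})(1-q^{h-n}/\xi)}{(1-q^{-h-1})(1-\epsilon q^{-h}/\alpha)}.$$
Thus $P_n\ge0$ for large $n$. The $A_{n,\ell}$ are bounded, and they tend to a constant $c\ne0$ as $\ell\to\infty$ and $n-\ell\to\infty$. For $e\in\{0,1\}$, dominated convergence gives
$$\frac{P_{2n+e}}{q^{n^2+en}z^n}\longrightarrow c\sum_{i\in\mathbb Z}q^{-i^2}(zq^e)^i .$$
By Jacobi's triple product, the limit vanishes only if $zq^e\in-q^{1+2\mathbb Z}$. The denominator has the sign of $(q^{1+e}z)^n$. So, for each $e$, either $q^{1+e}z>0$ or $zq^e\in-q^{1+2\mathbb Z}$. Both assertions follow. ∎

## 4 Negative base

**Proposition 4.1.** *Let $q=-r\le-2$ and $\alpha$ be constant, and let $d\to\infty$. Then $r$ is a prime power, and eventually $\Gamma$ is ${}^2\!A_{2d-1}(r)$ or has parameters $(d,q,q-1,-q^d-1)$.*

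The proof consists of three claims.

**Claim 4.2.** *Eventually, either the conclusion holds or $r$ is an odd prime power and*
$$\alpha=(q-1)/2,\qquad\beta=-(q^d+1)/2. \tag{4.1}$$

*Proof.* For $a_1\ne0$ and $c_2>1$, this is the main theorem of [29].

In general $\alpha\ne0$, the graph has no induced $K_{2,1,1}$ [24], and $a_1\le r-1$ [27, Lemma 3.6]. Hence
$$u+v+e_1=(q-1)(a_1+q+1),\qquad u+v+e_2=(q-1)(a_1+q+1-\alpha)$$
are bounded, while $|u|,|v|\to\infty$. By (2.2), eventually $W=0$. That is, $\alpha\in\{q-1,q,a_1+q+1\}$ or $a_1=r-1$.

Suppose $a_1=0$. Then $a_2\ne0$, so $c_2\le2$ by [21], and $c_2\ne1$ by [17]. Since $c_2=(q+1)(\alpha+1)$, only $(q,\alpha)=(-2,-3)$ and $(-3,-2)$ remain. These give $\beta=-q^d-1$ and (4.1), respectively.

Suppose $a_1\ne0$ and $c_2=1$. Then $\alpha$ is an integer only for $r=2$, so $a_1=r-1$ in every case. Hence $a_i=a_1c_i$, and $\Gamma$ is a thick $Q$-polynomial regular near polygon. For $d\ge4$ such a graph is a Hamming or dual polar graph [7], contrary to $c_2=1$. ∎

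**Claim 4.3.** *Assume (4.1) and $d\ge4$. Then $X$ can be identified with a set of generators of the Hermitian polar space $H(2d-1,r^2)$ that contains exactly $(r+1)/2$ of the $r+1$ generators on each next-to-maximal subspace.*

*Proof.* A subgraph is *strongly closed* if, together with $x$ and $y$, it contains every $w$ with $\partial(x,w)+\partial(w,y)\le\partial(x,y)+1$. We have $q<-1$, $c_2>1$ and $a_2>0$. It is known that, in this case, the smallest strongly closed subgraph containing two vertices at distance $i$ is distance-regular of diameter $i$; see [28] for $a_1\ne0$, [12] for $a_1=0$, and [6, Section 11]. Call it an *$i$-space*.

Put $[i]'=(r^{2i}-1)/(r^2-1)$. An $i$-space has valency $a_i+c_i=\frac{r-1}2[i]'$, and it has parameters (4.1) with $d=i$. The $q$-Chu–Vandermonde sum, applied to (2.1), gives
$$\lambda_j(q^{-j})=(q^{-j};q)_j\,x_{d-j},\qquad x_i:=\tfrac12\prod_{h=1}^i(r^{2h-1}+1)\qquad(0\le j<d).$$
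Taking $j=0$ shows that an $i$-space has $x_i$ vertices.

An $i$-space through $x$ contains $[i]'$ of the 1-spaces through $x$. Together with any other 1-space through $x$, it generates an $(i+1)$-space. So the spaces through $x$ form $\mathrm{PG}(d-1,r^2)$.

Call the $(d-1)$-spaces *points*, and let $\mathcal P_x$ be the projective space of points containing $x$. A *line* is the set of points containing a given $(d-2)$-space. Two points are collinear exactly when they meet. There are $(r^{2d-1}+1)[d]'$ points.

Let $Z$ be the vertex–point incidence matrix, and let $J$ be the all-ones matrix. Then
$$ZZ^{\mathsf T}=(r^{2d}K_{q^{-2}}-J)/(r^2-1).$$
The three-term recurrence gives
$$AK_{q^{-2}}\in\theta_2K_{q^{-2}}+\frac{q^2-1}{2q}K_{q^{-1}}+\mathbb RJ.$$
We have $\theta_1-\theta_2=q(1-q^{2d-3})/2$ and $\lambda_1(q^{-1})/\lambda_2(q^{-2})=(1-q^{2d-3})/(1-q^{-2})$. It follows that $\lambda_1(q^{-2})=\lambda_2(q^{-2})$. Also $\lambda_j(q^{-2})=0$ for $j>2$. Therefore $ZZ^{\mathsf T}Z$ is a linear combination of $Z$ and an all-ones matrix.

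For a point $P\not\ni x$, let $T_P$ be the set of members of $\mathcal P_x$ that meet $P$. The $(x,P)$-entry of $ZZ^{\mathsf T}Z$ is $x_{d-2}|T_P|$, so $|T_P|$ is constant. If $x$ has a neighbour $y\in P$, then $y$ lies on a geodesic from $x$ to each vertex of $P$. In this case $T_P$ consists of the points containing $x$ and $y$. Hence $|T_P|=[d-1]'$ always.

Consider the line of $\mathcal P_x$ given by a $(d-2)$-space $\Delta\ni x$. There are $r^{2d-5}[d-2]'$ choices of a $(d-3)$-space in $\Delta$ that misses $x$. Each is the intersection of $\Delta$ with $r^4$ points $P$, and for these $T_P$ contains the whole line. This accounts for
$$[d]'([d]'-1)\,r^{2d-1}[d-2]'=r^{2d-1}[d]'\,[d-1]'([d-1]'-1)$$
triples $(P,P_1,P_2)$ with distinct $P_1,P_2\in T_P$. The right side counts all such triples. So each $T_P$ is a subspace, and hence a hyperplane, of $\mathcal P_x$.

Thus the points and lines satisfy the Buekenhout–Shult axioms [5] for a nondegenerate polar space of rank $d$. By the classification of finite polar spaces and the number of points, it is $H(2d-1,r^2)$. The $\mathcal P_x$ are half of its generators. Each next-to-maximal subspace lies in either $0$ or $x_1=(r+1)/2$ of them, so it always lies in $(r+1)/2$. ∎

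**Claim 4.4.** *For fixed odd $r$ and large $d$, there is no set as in Claim 4.3.*

*Proof.* The generators opposite a fixed one correspond to the Hermitian $d\times d$ matrices. Matrices that pairwise differ in rank one give generators on a common next-to-maximal subspace.

Colour a $d\times d$ matrix $M$ over $\mathbb F_r$ according to whether $M+M^{\mathsf T}$ belongs to the set. For large $d$, the polynomial Hales–Jewett theorem [3] gives a matrix $M$ and a nonzero $0/1$-vector $y$ such that all $M+cyy^{\mathsf T}$, $c\in\mathbb F_r$, have the same colour. This is impossible, since $r>(r+1)/2$. ∎

## 5 Big cliques

From now on $q\ge2$. Choose vectors $\hat x$ with $\langle\hat x,\hat y\rangle=q^{-\partial(x,y)}$. By (2.1), $K_{1/q}$ is a combination of $E_0$ and $E_1$. So Terwilliger's balanced set condition [23, Theorem 3.3] says that, for $\partial(x,y)=h\ge1$,
$$\sum_{w\in\Gamma(x)\cap\Gamma_i(y)}\hat w-\sum_{w\in\Gamma(y)\cap\Gamma_i(x)}\hat w=p^h_{1i}\,\frac{q^{-1}-q^{-i}}{1-q^{-h}}\,(\hat x-\hat y). \tag{5.1}$$

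Write $U(x,y)=\Gamma(x)\cap\Gamma_{h-1}(y)$. For a triangle $xzw$, put
$$\kappa(x,z,w)=\frac{|\Gamma_2(x)\cap\Gamma(z)\cap\Gamma(w)|}{b_1}=\frac{a_1-1-|\Gamma(x)\cap\Gamma(z)\cap\Gamma(w)|}{b_1}.$$

**Lemma 5.1.** *Let $\partial(x,y)=h\ge2$ and $z\sim x$. Put $n=|U(x,y)\cap\Gamma(z)|$ and $n'=|U(y,x)\cap\Gamma_{h-1}(z)|$.*

*(a) If $\partial(z,y)=h$, then $n'=q^{h-2}n+[h-2]\nu_h$.*

*(b) If $\partial(z,y)=h-1$, then $n'=q^{h-2}n$ and $n\le q+(q+1)\alpha[h-1]$.*

*(c) For a triangle $xzw$, the proportion of vertices of $\Gamma_h(x)\cap\Gamma_{h-1}(z)$ that lie in $\Gamma_{h-1}(w)$ is $[h-1]\kappa(x,z,w)$.*

*(d) $\sum_w\kappa(x,z,w)\le(q+1)\alpha+q/[d-1]$, where $w$ runs over $\Gamma(x)\cap\Gamma(z)$.*

*Proof.* Take the inner product of (5.1), for $i=h-1$, with $\hat z$. In (a), the vertices of $U(x,y)$ are at distance 1 or 2 from $z$, and those of $U(y,x)$ are at distance $h-1$ or $h$. In (b), the former set also contains $z$, and exactly $c_{h-1}$ vertices of the latter are at distance $h-2$. Solving for $n'$ gives both formulas. The bound in (b) is $n'\le c_h-c_{h-1}$.

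Part (c) is Terwilliger's kite formula [24, Theorems 2.11 and 2.12]. For (d), average (b) with $h=d$, using (c). ∎

Now suppose that $q$ and $\alpha$ are constant, $d\to\infty$ and $L:=a_1\to\infty$. We pass to an ultrapower of the hereditarily finite sets, so that $\Gamma$ becomes one graph with $d$ and $L$ infinite. "Finite" means standard finite, and $\approx$ means infinitely close. "Almost every" refers to the Loeb measure of normalized counting. Distances are finite unless stated otherwise.

A *big clique* is a maximal clique with at least $L^{2/3}$ vertices. A vertex outside it has at most $c_2$ neighbours in it, so two big cliques have finite intersection. The *weight* $s(C)$ is the standard part of $|C|/L$. For a finite set $S$ of big cliques, let $s(S)$ be its total weight and put $\tilde s(S)=1+(q-1)s(S)$.

For vertices or big cliques $S$ and $T$, let $g(S,T)$ be the largest distance between their elements. Since the $c_i$ are finite, $g(y,T)=g(C,T)$ for all but finitely many $y\in C$. So, if $\hat C$ is the average of the $\hat y$ over $y\in C$, then $\langle\hat S,\hat T\rangle\approx q^{-g(S,T)}$. Put
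$$D_x(T)=\{C\ni x:\ C\text{ big},\ g(C,T)=g(x,T)\}.$$
For an edge $xz$, the set $D_x(z)$ consists of the big cliques through it. If $w$ lies on a geodesic from $x$ to $y$, then $D_x(w)\subseteq D_x(y)$. If $y\in H$ and $\partial(x,y)=g(x,H)$, then $D_x(H)\subseteq D_x(y)$.

**Lemma 5.2.** *Let $\partial(x,y)=h\ge1$.*

*(a) $D_x(y)$ is finite, and it covers all but $O(L^{2/3})$ vertices of $\Gamma(x)\cap\Gamma_h(y)$. Moreover $s(D_x(y))=[h]$.*

*(b) For every vertex $w$,*
$$q^{-\partial(x,w)}\,\tilde s\bigl(D_x(y)\cap D_x(w)\bigr)=q^{-\partial(y,w)}\,\tilde s\bigl(D_y(x)\cap D_y(w)\bigr).$$

*(c) If $H$ is big and $g(x,H)=h$, then $s(D_x(H))=[h-1]+q^{h-1}s(H)$.*

*Proof.* For $z$ in a coclique of $\Gamma(x)\cap\Gamma_h(y)$, the vectors $\hat z-\hat x/q$ are orthogonal. Each has inner product $q^{-h}(1-1/q)$ with $\hat y$. So such cocliques have bounded size by Bessel's inequality.

Take one of maximum size. Only finitely many vertices are adjacent to two of its members. Within $\Gamma(x)\cap\Gamma_h(y)$, the vertices adjacent to a given member and to no other form a clique. As $a_h=[h]L+O(1)$, this proves (a).

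Dividing (5.1), for $i=h$, by $L$ now gives
$$\sum_{C\in D_x(y)}s(C)\hat C-[h-1]\hat x\ \approx\sum_{C\in D_y(x)}s(C)\hat C-[h-1]\hat y .$$
The inner product with $\hat w$ gives (b). For (c), choose $y\in H$ at distance $h$ from $x$ and take the inner product with $\hat H$. ∎

## 6 The case $\alpha=0$

**Proposition 6.1.** *Let $q\ge2$ be constant, $\alpha=0$ and $d\to\infty$. Then $\beta$ is bounded, $\beta^2$ is eventually a power of $q$, and $q$ is a prime power.*

*Proof.* Suppose that $\beta=L+1\to\infty$ on a subsequence, and use Section 5. By Lemma 5.1(d), the common neighbours of an edge contain $O(L)$ nonadjacent pairs. By Lemma 5.2(a), the edge lies in a big clique of positive weight. Hence only $O(1)$ common neighbours lie outside this clique. So every edge lies in exactly one big clique, which has $L+O(1)$ vertices.

By Lemma 5.2, it follows that $|D_x(y)|=[h]$ when $\partial(x,y)=h$. Also $D_x(y')=D_x(y)$ whenever $y'$ lies in a member of $D_y(x)$ and $\partial(x,y')=h$.

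Call the sets $D_x(y)$ with $\partial(x,y)=2$ *lines*. A line that shares two members with some $D_x(w)$ is contained in it. Otherwise it shares $j$ members, with $2\le j\le q$. Lemma 5.2(b) then forces $\partial(y,w)=\partial(x,w)$ and $|D_y(x)\cap D_y(w)|=j$. So we can move $y$ inside a member of $D_y(x)\setminus D_y(w)$, increasing $\partial(y,w)$ without changing the line. This contradicts the equality just obtained.

Next let $\partial(x,y)=h$, and let $C\ni x$ be a big clique outside $D_x(y)$. Since $|D_y(C)|=[h+1]$, there is some $H\in D_y(C)\setminus D_y(x)$. A vertex $y'\in H$ at distance $h+1$ from $x$ satisfies $D_x(y')\supseteq D_x(y)\cup\{C\}$.

Thus the big cliques through $x$ form a projective space of order $q$. Their number is therefore some $[n]$, and it is also $(1+o(1))[d]$. So $n=d$.

Delsarte's bound says that cliques have at most $\beta+1$ vertices. As $k=\beta[d]$, all big cliques attain this bound. So $\Gamma$ has no induced $K_{2,1,1}$, and it is a near polygon with $a_1>0$ and classical parameters $(d,q,0,\beta)$. By [4, Theorem 9.4.4] it is a dual polar graph. Then $\beta\le q^2$, a contradiction.

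Hence $\beta$ is bounded, and Proposition 3.1 shows that $\beta^2$ is eventually a power of $q$.

Finally, fix $x$, and let $w\in\Gamma_j(x)$ with $j\in\{2,3\}$. Only boundedly many other $w'\in\Gamma_j(x)$ share two neighbours in $\Gamma_{j-1}(x)$ with $w$. Continue at random from $w$ to a vertex $y\in\Gamma_4(x)$. The numbers $a_i+c_i$ are bounded and $k\to\infty$, so with probability tending to 1 every step moves away from all these $w'$. Hence there is a $y\in\Gamma_4(x)$ such that no such pair $w,w'$ lies on geodesics from $x$ to $y$.

Call the vertices on these geodesics at distance 1, 2 and 3 from $x$ points, lines and planes. There are $[4]$ points and $[4][3]/[2]$ lines of size $q+1$, and two lines share at most one point. So they form a linear space. Each plane has $[3]$ points and $[3]$ lines, so it is a projective plane. The $q+1$ planes on a line meet only in that line, so they cover all points. We obtain a projective 3-space of order $q$, and $q$ is a prime power. ∎

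## 7 The case $\alpha>0$

**Proposition 7.1.** *Let $q\ge2$ and $\alpha>0$ be constant, and let $d\to\infty$ and $\beta/(\alpha[d])\to\xi\in(0,\infty)$. Then $(q,\alpha,\xi)$ is as in case 1 or 2 of Theorem 2.2.*

We work in the ultrapower of Section 5. Here $L^2/k\approx\sigma^2=\alpha(1+\xi)^2/\xi$, so $k_h$ has order $L^{2h}$. Each step of a walk has $O(L^2)$, $O(L)$ or $O(1)$ choices, according as it increases, preserves or decreases the distance to a fixed vertex. Hence
$$p^h_{ij}=O(L^{i+j-h}). \tag{7.1}$$

### 7.1 Distances from a big clique

Let $C$ be a big clique with $M$ vertices. Let $n(C,y)$ be the number of its vertices at distance $g(y,C)-1$ from $y$. For distinct $x,z\in C$,
$$\sum_{w\in C}\kappa(x,z,w)=\frac{M(L-M)}k+O(1/L),$$
because each common neighbour outside $C$ has at most $c_2$ neighbours in $C$. Let $\tau(C)$ be the average of this sum over $x$ and $z$. Then $\tau(C)\approx\sigma^2s(C)(1-s(C))$.

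**Claim 7.2.**

*(a) $\tau(C)\ge\alpha-O(1/L)$. In particular, weights are bounded away from 0 and 1.*

*(b) There are $O(L^{2h-1})$ vertices $y$ with $g(y,C)=h$. If $\tau(C)\approx\alpha$, then only $O(L^{2h-1}|\tau(C)-\alpha|+L^{2h-2})$ of them have $n(C,y)\ne\nu_h$.*

*(c) Suppose that $\tau(C)\approx\alpha\approx M/[d]$. For almost every $y\in X$ with $g(y,C)=d-i$ and $i$ finite, either $n(C,y)/M\approx q^{-i-1}$, or $i=0$ and $n(C,y)/M\approx0$.*

*Proof.* Write $n=n(C,y)$, $\tau=\tau(C)$, and $\sum_{(h)}$ for summation over the $y$ with $g(y,C)=h$. Here $h$ may be infinite. Double counting and Lemma 5.1(c) give
$$\sum_{(h)}(M-n)+\sum_{(h+1)}n=Mk_h,\qquad \sum_{(h)}n(M-n)=\frac{M(M-1)k_hc_h}k,$$
$$\sum_{(h)}n(n-1)(M-n)=[h-1]\tau\sum_{(h)}n(M-n).$$
With $\mu_1=1+[h-1]\tau$ and $\mu_2=M-1-[h]\tau$, it follows that
$$\sum_{(h)}(M-n)\Bigl(\frac n{\mu_1}-1\Bigr)^2+\sum_{(h+1)}n\Bigl(\frac{M-n}{\mu_2}-1\Bigr)^2=Mk_h\Bigl(1-\frac{(M-1)c_h}{k\mu_1}-\frac{(M-1)b_h}{k\mu_2}\Bigr). \tag{7.2}$$

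For finite $h\ge2$, the right side equals
$$\frac{M^2k_h[h]}k\Bigl(1-\frac{\nu_h}{\mu_1}+O(L/M^2)\Bigr).$$
So $\tau\ge\alpha-O(L/M^2)$. As $M\ge L^{2/3}$, the weight of $C$ is positive, and (a) follows.

The first part of (b) follows by counting the pairs in $C$ at distance $h$ from $y$, using $p^1_{hh}=O(L^{2h-1})$. For the second part, each $y$ with $n\ne\nu_h$ contributes at least a constant multiple of $L$ to the first sum in (7.2).

For (c), take $h=d-i$ with $i\ge1$. Then
$$\mu_1/M\approx q^{-i-1},\quad \mu_2/M\approx1-q^{-i},\quad c_h/k\approx q^{-2i-1}/\xi,\quad b_h/k\approx(1-q^{-i})(1-q^{-i}/\xi).$$
So the right side of (7.2) is $o(M|X|)$. Both sums on the left are therefore $o(M|X|)$ for every finite $i\ge1$, which gives (c). ∎

### 7.2 Generic pairs

For a tuple $a$ and a countable set $B$, let $\delta(a/B)$ be the infimum of the standard parts of $\log_L|S|$, over the sets $S\ni a$ definable from $\Gamma$ and $B$. Define $\delta_0(a)$ in the same way, with $B=\varnothing$ and $|S|/|X|$ in place of $|S|$. We use two standard properties [16, 2].

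- *Additivity:* $\delta(a,b/B)=\delta(b/B)+\delta(a/B,b)$ and $\delta_0(a,b)=\delta_0(b)+\delta(a/b)$. Both follow by counting fibres, whose sizes are definable.
- *Extension:* for countable $B'\supseteq B$, there is an $a'$ with the same type as $a$ over $B$ and with $\delta(a'/B')=\delta(a/B)$.

We call $a$ *algebraic* over $B$ if $\delta(a/B)=0$. A *generic vertex* of a big clique is one that has dimension 1 over all objects chosen so far.

We always have $\delta_0(x)\le0$, $\delta(y/x)\le2\partial(x,y)$ and $\delta(C/x)\le2g(x,C)-1$. A pair $(x,y)$ at distance $h$ is *generic* if $\delta_0(x,y)=2h$. This condition is symmetric, and it holds for almost every pair.

For a generic pair, put $D=D_x(y)$, $D'=D_y(x)$ and $U=U(x,y)$. Call the members of $D$ *points*. Call the members of $D'$ *hyperplanes*, or *planes* if $h=2$. We say that $H$ *contains* $C$ if $g(C,H)=h$, that is, if $C\in D_x(H)$. Interchanging $x$ and $y$ gives the *dual* of each statement.

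A vertex *of level $j$* is a vertex at distance $j$ from $x$ on a geodesic from $x$ to $y$. For such a vertex $w$ and a big clique $H\ni w$ with $g(x,H)=j+1$, put $N_{xw}(H)=D_x(H)\setminus D_x(w)$.

**Claim 7.3.** *Let $(x,y)$ be generic, and let $w$ have level $j$ with $0<j<h$.*

*(a) Two vertices on a common geodesic form a generic pair, and $\delta(y/x,w)=2(h-j)$.*

*(b) For $C\in D$ and $H\in D'$, the dimension $\delta(C/x,H)$ is 0 if $H$ contains $C$, and is 1 otherwise.*

*(c) If $S\subseteq D$ and $|S|\ge2$, then $\delta(S/x)\ge2$. If equality holds and $h=2$, then the planes containing $S$ have total weight at least $s(S)$.*

*(d) The sets $N_{xw}(H)$, $H\in D_w(y)$, have weight $q^js(H)$ and partition $D\setminus D_x(w)$. Their members have dimension 1 over $x,w$.*

*(e) If $z\in U$, then $\delta(z/x,w)\ge\partial(w,z)-j+1$.*

*Proof.* (a) Every geodesic is algebraic over $x,y$. Build it from any of its vertices, one neighbour at a time. Each step adds at most 2 to the dimension and the total is $2h$, so equality holds throughout.

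(b) We have $\delta(y/x,H)=1$. If $H$ does not contain $C$, then only finitely many $y'\in H$ have $C\in D_x(y')$. So $y$ is algebraic over $x,H,C$. If $H$ contains $C$, then $C$ lies in the finite set $D_x(H)$.

(c) By extension, choose $y_1,y_2,\dots$ with the type of $y$ over $x,S$, each independent of its predecessors over $x,S$. For $i<i'$, (7.1) gives
$$\partial(y_i,y_{i'})\ge\delta(y_{i'}/x,y_i)=2h-\delta(S/x).$$
The vectors $\hat x$ and $\hat C-\hat x/q$, $C\in S$, are orthogonal up to infinitesimals. By Bessel's inequality, every average of the $\hat y_i$ has squared norm at least
$$q^{-2h}\bigl(1+(q-1)|S|\bigr), \tag{7.3}$$
up to an infinitesimal. This exceeds $q^{1-2h}$, so some two $y_i$ are at distance at most $2h-2$. Hence $\delta(S/x)\ge2$.

Now let $h=2=\delta(S/x)$. We obtain a vertex $y'$ with $\partial(x,y')=\partial(y,y')=\delta(y'/x,y)=2$ and $S\subseteq D_x(y')$. By Lemma 5.2(b), $s(D'\cap D_y(y'))\ge s(S)$.

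Let $H\in D'\cap D_y(y')$. A generic vertex of $H$ is at distance 2 from both $x$ and $y'$, so $\delta(y'/x,H)\le2$ by (7.1). On the other hand, for $C\in S$,
$$\delta(y'/x,H)=\delta(C/x,H)+\delta(y'/x,H,C)\ge\delta(C/x,H)+2.$$
So $H$ contains $C$ by (b).

(d) A generic vertex $w'$ of $H$ is at distance $j+1$ from $x$ and $h-j$ from $y$. It satisfies $D\cap D_x(w')\subseteq D_x(H)$ and $D_y(H)\subseteq D'\cap D_y(w')$. Lemma 5.2(b),(c) give $s(D\cap D_x(w'))\ge s(D_x(H))$. Hence $D_x(w)\subseteq D_x(H)\subseteq D$, and $N_{xw}(H)$ has the stated weight.

If $C\in N_{xw}(H)$, then $H\in D_w(C)$, so $H$ is algebraic over $w,C$. By (a) and (c), one member of $D_w(y)$ has dimension 1 over $x,w$, and two have dimension 2. As $\delta(C/x)\le1$, the sets are disjoint and $\delta(C/x,w)=1$. Their weights add up to $[h]-[j]$.

(e) By (a) and (7.1), $2(h-j)\le\delta(z/x,w)+(h-j)+(h-1)-\partial(w,z)$. ∎

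The *line* through distinct points $C,C'$ is the set of points algebraic over $x,C,C'$. By (c), any two of its points determine it. By (b) and (d), hyperplanes and the sets $D_x(w)$ are closed under taking lines. We record some further consequences.

- For $z\in U$, the set $D_x(z)$ is a line of weight 1, which we call a *$U$-line*. By the dual of (d), the members of $D_y(z)$ contain it, and every other hyperplane contains exactly one of its points.
- By (e), a $U$-line inside $D_x(w)$ comes from $U(x,w)$. By (e) and Lemma 5.2(a), distinct vertices of $U$ give distinct lines, which meet exactly when the vertices are adjacent.
- If $h=2$, the points common to two planes have dimension at most $3+3-4=2$ over $x$. So they lie on a line.

The bound (7.3), applied to a single neighbour of $x$, shows that every edge lies in at most $q+1$ big cliques.

**Claim 7.4.** *Let $xz$ be a generic edge, let $\ell=D_x(z)$, and suppose $|\ell|\le q$. Let $H\ni z$ be big with $\delta(H/x,z)=1$. Then $N_{xz}(H)$ consists of $q$ cliques of weight $s(H)$.*

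*Moreover, let $y\in H$ make $(x,y)$ a generic pair at distance 2, and let $p\in N_{xz}(H)$. Then the lines $pC$, $C\in\ell$, cover the plane $H$. Each lies in at least two planes, and its weight equals their total weight.*

*Proof.* A generic vertex $y$ of $H$ gives such a pair. Let $w_C$ be the weight of the set of planes on the line $pC$. Let $J$ be the set of $C\in\ell$ for which there are at least two such planes. For $C\in J$, the dual of Claim 7.3(c) gives $s(pC)\ge w_C$.

Every plane on $p$ other than $H$ contains exactly one point of $\ell$. The lines $pC$ meet only in $p$. Therefore
$$\sum_{C\in J}\bigl(w_C-s(H)\bigr)=1+qs(p)-s(H),\qquad \sum_{C\in J}\bigl(s(pC)-s(C)-s(p)\bigr)\le qs(H)-s(p).$$
These combine to give
$$(q+1-|J|)\bigl(s(p)-s(H)\bigr)\le s(J)-1\le0 .$$
So $s(p)\le s(H)$. Since $H\in N_{zx}(p)$ and $\delta(p/x,z)=1$, the reverse inequality holds by symmetry. Hence $J=\ell$, and equality holds everywhere. ∎

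**Claim 7.5.** *A generic edge lies in at most $q$ big cliques. If it lies in exactly $m$ big cliques, all of weight $1/m$, then $(m-1)^2\le q$.*

*Proof.* Call an edge *full* if it lies in $q+1$ big cliques. By Lemma 5.1(d) and Claim 7.2(a), these cliques all have $\tau=\alpha+O(1/L)$. So their weights lie in $\{1/(1+\xi),\xi/(1+\xi)\}$. The weights add up to 1, so all equal $1/(q+1)$.

*Step 1. If $xz_1$ and $xz_2$ are generic full edges with $\delta(z_2/x,z_1)=2$, then all members of $D_{z_1}(z_2)$ have weight $1/(q+1)$.*

The pair $(z_1,z_2)$ is generic, and $\ell=D_{z_1}(x)$ is one of its $U$-lines. By Claim 7.2(b), each point of $\ell$ lies on exactly $\alpha+1$ of the $U$-lines. So $c_2-1-(q+1)\alpha=q$ vertices $w\in U\setminus\{x\}$ are not adjacent to $x$.

For such a $w$, containment gives bijections from $D_{z_1}(w)$ to $D_{z_2}(x)$ and from $\ell$ to $D_{z_2}(w)$. Thus $z_1w$ and $wz_2$ are full.

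Suppose two such $w$ were adjacent. Then their lines would lie in a plane of weight $1/(q+1)$. This plane also meets $\ell$, so its points would have total weight at least 2, contrary to Lemma 5.2(c). Hence these $q$ lines and $\ell$ are disjoint, and they exhaust the total weight $q+1$.

*Step 2. Both assertions follow once we show that $m\le\sqrt q+1$ for a generic edge $xz$ whose $m$ cliques have weight $1/m$.*

Fix $p\in D_x(z)$. For each $h$ we construct a generic pair $(x,y_h)$ at distance $h$, with distinct vertices $z_1,\dots,z_h\in U(x,y_h)$ that have the type of $z$ over $x,p$.

Start with $y_1=z_1=z$. Given $y_i$, choose $z_{i+1}$ of this type with $\delta(z_{i+1}/x,p,y_i)=1$. Then $\partial(y_i,z_{i+1})=i$ and $D_x(z_{i+1})\not\subseteq D_x(y_i)$. By Lemma 5.2(b), the set $D_{y_i}(z_{i+1})\setminus D_{y_i}(x)$ is nonempty. Take $y_{i+1}$ generic in one of its members. Its dimension over $x$ is $2i+1+1$, as required.

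Put $y=y_h$ and let $i\ne j$. Since $\delta(z_j/x,z_i)\le1$, Claim 7.3(a),(c) show that $D_{z_i}(z_j)\cap D_{z_i}(y)$ has at most one member $H$. Any $C\in D_x(z_j)\setminus\{p\}$ lies in $N_{xz_i}(H)$.

If $m\le q$, Claim 7.4 gives $s(H)=1/m$. If $m=q+1$, choose $z'$ with the type of $z_j$ over $x,C$ and independent of $z_i$ over $x,C$. Then $\delta(z'/x,z_i)=2$ and $H\in D_{z_i}(z')$, so $s(H)=1/m$ by Step 1.

By Lemma 5.2(b), the $h$ sets $D_y(z_i)$ of weight $[h-1]$ have pairwise intersections of weight at most $[h-2]+q^{h-2}/m$. They all lie in $D_y(p)$, which has weight $[h-1]+q^{h-1}/m$. By Cauchy–Schwarz,
$$h[h-1]^2\le\Bigl([h-1]+\frac{q^{h-1}}m\Bigr)\Bigl([h-1]+(h-1)\Bigl([h-2]+\frac{q^{h-2}}m\Bigr)\Bigr).$$
Letting $h\to\infty$ gives $\sqrt q\le1+(q-1)/m$, that is, $m\le\sqrt q+1$. ∎

### 7.3 Regular pairs

**Claim 7.6.** *For almost every edge, all big cliques through it satisfy $\tau(C)\approx\alpha$.*

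*Proof.* In this proof the implied constants do not depend on $h$. Let $(x,y)$ be generic, and let $z_1,z_2\in U$ be distinct and nonadjacent. By Claim 7.3(e), the pair $(z_1,z_2)$ is generic.

Apply Claim 7.3(d) to this pair. The set $D_{z_1}(z_2)\cap D_{z_1}(y)$ misses $D_{z_1}(x)$. It has at most one member in each $N_{z_1x}(C)$, $C\in D_x(z_2)$, since two members would have dimension 2 over $x,z_1$. By Claim 7.4, its weight is at most 1. Lemma 5.2(b) now gives
$$s\bigl(D_y(z_1)\cap D_y(z_2)\bigr)\le[h-2].$$
By Lemma 5.1(b), only $O(q^{3h})$ pairs in $U$ are equal or adjacent.

Let $R(H)$ be the number of $U$-lines in the hyperplane $H$. Then
$$\sum_Hs(H)=[h],\qquad\sum_Hs(H)R(H)=c_h[h-1],\qquad\sum_Hs(H)R(H)^2\le c_h^2[h-2]+O(q^{4h}).$$
The dual of Lemma 5.1(a), applied to a generic vertex of $H$, gives $R(H)=q^{h-2}n(H,x)+[h-2]\nu_h$. Since $[h][h-2]\le[h-1]^2$, we obtain
$$\sum_{H\in D'}s(H)\bigl(n(H,x)-\nu_h\bigr)^2=O(q^{2h}).$$

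The left side equals $\sum_Hs(H)n(H,x)(n(H,x)-1)-c_h\alpha[h-1]$. By Lemma 5.1(c), its average over all pairs $(x,y)$ is, up to an infinitesimal, $c_h[h-1]$ times the average over edges of $\sum_Cs(C)(\tau(C)-\alpha)$. The factor $c_h[h-1]$ has order $q^{3h}$. Let $h\to\infty$ and use Claim 7.2(a). ∎

Call a generic pair *regular* if the following holds for all $w,w'$ on a common geodesic, at distance $j\ge1$: every $C\in D_w(w')$ has $\tau(C)\approx\alpha$ and $n(C,w')=\nu_j$. There are $O(|X|)$ big cliques, so Claims 7.6 and 7.2(b) show that almost every pair is regular.

For a regular pair, each point lies on exactly $\nu_h$ of the $U$-lines. In particular $\alpha$ is an integer. By Claim 7.3(d), a set $D_x(w)$ and a further point always lie in some $D_x(w')$ with $w'$ of the next level.

All weights now lie in $\{1/(1+\xi),\xi/(1+\xi)\}$. So each edge on a geodesic of a regular pair is of one of two types:

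- *type I:* it lies in two big cliques, one of each of these weights;
- *type II:* it lies in $m\ge3$ big cliques of weight $1/m$, where $m-1=\xi^{\pm1}$.

**Claim 7.7.** *If edges of type II have positive measure, then case 2 of Theorem 2.2 holds.*

*Proof.* First consider a regular pair at distance 2, with a geodesic whose first edge has type II and whose second has type I. By Claim 7.4, exactly one plane has the larger weight. Counting such planes along any other geodesic shows that its second edge lies in this big clique. So the clique contains all $c_2>\nu_2$ vertices of $U$, which is impossible.

Hence there is a regular pair at distance 3 in which all edges have type II and all weights equal $1/m$. Consider $D_x(w)$ for a vertex $w$ of level 2. It has $m(q+1)$ points, and its planes have $m+q$ points.

Every line meets a $U$-line. So, by Claim 7.4, a line with $j$ points lies in $j$ planes. Thus $j+j(m+q-j)\le m(q+1)$, that is, $j\le m$ or $j\ge q+1$.

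Take $\ell$, $H$ and $p$ as in Claim 7.4. A line $pC$ with $q+1$ points would contain all of $N_{xz}(H)$. But $H$ contains a second $U$-line, which has at least two points in $N_{xz}(H)$, and this would force $m=q+1$. So $|pC|\le m$, and
$$q-1=\sum_{C\in\ell}(|pC|-2)\le m(m-2).$$
With Claim 7.5 this gives $q=r^2$, where $r=m-1$, and every line has $r+1$ points. The planes are then projective planes, and those on a line cover all points. So $D_x(w)$ is a projective 3-space, and $r$ is a prime power. Also $\xi=r^{\pm1}$. Counting the lines in a plane gives $\alpha\le q+r$.

Suppose $\alpha=q$. Then some line $\lambda$ of $D_x(w)$ is not a $U$-line. In $D$, exactly $(r+1)\nu_3$ of the $U$-lines meet $\lambda$. Each of them spans with $\lambda$ a plane of some $D_x(w')$ with $w'$ of level 2. This plane contains exactly $\alpha+1$ of the $U$-lines, and all of them meet $\lambda$. So $q+1$ divides $(r+1)(1+q+q^2)$, which is false.

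Finally, suppose $\alpha\notin\{q-1,q\}$, so that $\epsilon e_1\ne0$. Since $v/u\approx\xi$, the integer $W$ of (2.2) equals $\epsilon qe_1(r+1)^2/r$. Thus
$$r(u+v+e_1)(u+v+e_2)=(r+1)^2uv .$$
By symmetry in $u$ and $v$, we may write $v=ru+j$ with $j/u\approx0$. The equation becomes
$$(r+1)u\bigl((r-1)j+r(e_1+e_2)\bigr)=-r(j+e_1)(j+e_2).$$
This forces $j$ to be finite, and then both sides vanish. Hence $e_1=-re_2$ or $e_2=-re_1$, that is, $\alpha=q+r^3$ or $\alpha=q+r$. The first value is too large. ∎

From now on, almost every edge has type I. We consider only regular pairs all of whose edges have this type.

**Claim 7.8.** *For $h\ge2$, the set $D$ is the disjoint union of two projective spaces $P_1,P_2$ of order $q$, each with $[h]$ points of constant weight. A hyperplane $H$ contains the part whose points have weight $s(H)$. Moreover, $q$ is a prime power and $\alpha\in\{q-1,q\}$.*

*Proof.* First let $h=2$. Write $D_x(z)=\{C_1,C_2\}$, $D_y(z)=\{H_1,H_2\}$ and $N_i=N_{xz}(H_i)$. By Claim 7.4, any two points of $N_i$ are collinear with $C_1$ or with $C_2$. If two partitions of a set together join every pair, then one of them has a single class. So we may assume that $N_1\cup\{C_1\}$ is a line.

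By the dual of Claim 7.4, each of the $q$ other planes on $C_1$ meets both $N_1$ and $N_2$. These planes contain the line $N_1\cup\{C_1\}$, and they cannot share a second line. So $N_2\cup\{C_2\}$ is the other line. The equality of weights in Claim 7.4 gives $s(H_i)=s(C_i)$. Thus $D$ is the union of two *long* lines, each with $q+1$ points of constant weight, and all other lines have two points.

For general $h$, fix a $U$-line $\{C_1,C_2\}$, and let $P_i$ be the union of the long lines through $C_i$. Each further point lies with this $U$-line in some $D_x(w)$ with $w$ of level 2. Hence $D=P_1\sqcup P_2$.

Let $T$ be the set of points joined to $C_2$ by a $U$-line. By regularity, each long line through $C_1$ has exactly $\alpha+1\ge2$ points in $T$. A hyperplane that misses $C_2$ contains $T$, and hence contains $P_1$.

Now let $p\in P_2$. A long line through $C_2$ and $p$ contains a second point $C_2'$ joined to $C_1$ by a $U$-line. A hyperplane that misses $p$ misses $C_2$ or $C_2'$, so it contains $P_1$. By Lemma 5.2(c), every point is missed by some hyperplane. So $P_1$, and likewise $P_2$, is an intersection of hyperplanes.

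Every long line therefore lies in one part, and every $U$-line gives the same partition. Thus any two points of a part lie on a long line, and $U$-lines join the two parts. Regularity gives $|P_1|=|P_2|=[h]$. In the same way, $D_x(w)$ has $[j]$ points in each part when $w$ has level $j$.

For $h\ge3$, any three points lie in some $D_x(w)$ with $w$ of level 3. So each $P_i$ is a projective space. A hyperplane $H$ contains one part, and it contains $D_x(w)$ for some $w$ of level $h-1$. So it meets the other part in $[h-1]$ points, and Lemma 5.2(c) identifies $s(H)$.

Take $h=4$. Then $q$ is a prime power, and $T$ is a set of $1+\alpha[3]$ points of $\mathrm{PG}(3,q)$ that meets every line in $0$ or $\alpha+1$ points. We finish with the classical argument for maximal arcs. If $\alpha\ne q$, counting the lines through a point outside $T$ shows that some line misses $T$. The planes on this line meet $T$ in $0$ or $1+\alpha(q+1)$ points. So $1+\alpha(q+1)$ divides $\alpha q^2$, and hence divides $q^2$. It exceeds $q$, so it is a multiple of $q$. Therefore $\alpha=q-1$. ∎

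### 7.4 The value of $\xi$

The next claim completes the proof of Proposition 7.1.

**Claim 7.9.** *If almost every edge has type I, then $\xi\in\{1,q,q^2,\dots\}$.*

*Proof.* Suppose $\xi\ne1$. Delsarte's bound $|C|\le\beta+1$ gives $\xi>1$. Call a clique *light* if it has weight $1/(1+\xi)$. Such a clique has $(1+o(1))\alpha[d]$ vertices.

Let $o\in X$ be uniformly random. For a formal linear combination $V$ of the vectors $\hat x$, put $f_V=q^d\langle V,\hat o\rangle$. Thus $f_x=q^{d-\partial(x,o)}$. Let $\bar f$ be the mean of $f_x$.

As a function of $x$, the difference $f_x-\bar f$ is a $\theta_1$-eigenvector. Evaluating at distance $d$ from $o$ gives $(k-\theta_1)(\bar f-1)=(q-1)c_d$. Hence $\bar f\approx1+1/\xi$. In particular, $f_x$ is almost surely finite. Since $\lambda_1(1/q)\,m_1\le|X|$ and $m_1$ has order $q^{2d}$,
$$\operatorname{Var}f_V\le q^{2d}\|V\|^2/m_1=O(\|V\|^2). \tag{7.4}$$

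For a light clique $C$, let $F_C$ be the standard part of $f_{\hat C}-(q-1)/q$. By Claim 7.2(c), for almost every triple $(x,C,o)$ with $x\in C$, we have $F_C\in\{f_x,f_x/q\}$. If $F_C=f_x$, then a positive proportion of the vertices $x'\in C$ have $f_{x'}=qf_x$. By Claim 7.2(b), these statements apply to all light $C\in D_x(y)$, for almost every triple $(x,y,o)$ with $\partial(x,y)=h$.

Let $P$ be the set of the $[h]$ light points, and put
$$V(x,y)=\sum_{C\in P}\hat C-[h-1]\hat x.$$
By Claim 7.8, every light hyperplane contains $P$. It follows that the squared norms of $V(x,y)$ and $V(y,x)$, and their inner product, are all $\approx q^{h-2}$. So $V(x,y)\approx V(y,x)$.

Both combinations have coefficient sum $q^{h-1}$. By (7.4), we have almost surely
$$F:=\sum_{C\in P}F_C-[h-1]f_x=\frac{f_x}q\bigl(1+(q-1)t_x\bigr)=\frac{f_y}q\bigl(1+(q-1)t_y\bigr).$$
Here $t_x$ counts the $C\in P$ with $F_C=f_x$, and $t_y$ is defined dually.

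We show that $F\in q^{\mathbb Z}$ almost surely. Otherwise some value $F_0\notin q^{\mathbb Z}$ occurs with positive probability. On this event $f_y\le qF_0$. Restrict to the largest value of $f_y$ that has positive probability on it.

Then $t_y>0$. So we can move $y$, inside a light member of $D_y(x)$, to any of at least $cL$ vertices $y'$ with $f_{y'}=qf_y$, for some standard $c>0$. This move preserves $P$, and hence $F$. Each triple $(x,y',o)$ arises from only $O(L)$ vertices $y$. So the new triples have positive measure, contrary to the maximality of $f_y$.

Finally, $F\approx f_{V(x,y)}-[h](q-1)/q$. The right side has mean $\approx q^{h-1}/\xi+1/q$, and it has variance $O(q^h)$ by (7.4). By Chebyshev's inequality, $1/\xi$ lies within $O(q^{-h/2})$ of $q^{\mathbb Z}$, with a constant independent of $h$. Let $h\to\infty$. ∎

## 8 Proof of the main theorem and examples

*Proof of Theorem 2.2.* Pass to a subsequence as in Section 2. Propositions 4.1, 6.1 and 7.1 give the four cases, and the values of $\sigma$ follow from the formulas for $a_1$ and $k$. It remains to find $\gamma$.

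- In cases 1 and 2, we have $tq^d\to(q-1)\gamma/\sqrt{\alpha\xi}$. This limit is nonnegative by Proposition 3.2, and Proposition 3.1 gives the stated set.
- In case 3, we have $\sqrt{k(q-1)}\sim q^{(d+e)/2}$, and Proposition 3.1 applies directly.
- In case 4, we have $\xi=-1$ and $\sqrt{k(r+1)}\sim r^d$, and Proposition 3.2 applies.

For the converse we use the following graphs, whose parameters are given in [4, Chapter 9].

| Graph | Base | $\alpha$ | Further data |
|---|---|---|---|
| Grassmann $J_q(2d+e,d)$ | $q$ | $q$ | $\xi=q^e$ |
| Bilinear forms $\mathrm{Bil}(d\times(d+e),q)$ | $q$ | $q-1$ | $\xi=q^e$ |
| Half dual polar $D_{n,n}(r)$, $n=2d$ or $2d+1$ | $r^2$ | $r^2+r$ | $\xi=1/r$ or $r$ |
| Alternating forms $\mathrm{Alt}(n,r)$, $n=2d$ or $2d+1$ | $r^2$ | $r^2-1$ | $\xi=1/r$ or $r$ |
| Dual polar $D_d(q)$, or ${}^2\!A_{2d-1}(\sqrt q)$ | $q$ | $0$ | $\beta=1$, or $\sqrt q$ |
| Hermitian forms $\mathrm{Her}(d,r^2)$ | $-r$ | $-r-1$ | $\beta=-(-r)^d-1$ |

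In the first five rows, Proposition 3.1 supplies values of $t$ for every listed $\gamma$. In the fifth row, the two parities of $d$ give all the required cosets $\eta q^{\mathbb Z}$. In the last row, take $t=0$ or $t=q^{j-d}$, with either parity of $d$. In all cases $1+\gamma\sigma>0$, so Assumption 2.1 holds. ∎

*Proof of Corollary 2.3.* Suppose there is a sequence of counterexamples with $d\to\infty$. By the bound of [19] recalled in Section 1, we may assume that $\alpha$ is constant. If $\alpha=0$, Proposition 6.1 gives a contradiction.

Let $\alpha>0$. By [20], there is a constant $C(\alpha,q)$ such that $\beta\ge C(\alpha,q)[d]$ forces $\Gamma$ to be a Grassmann or bilinear forms graph. So $\beta/[d]$ is bounded. It is also bounded away from zero, since $b_{d-1}>0$. Proposition 7.1, applied to a subsequence, gives a contradiction. ∎

**Remark 8.1.** The theorem classifies the limits, not the graphs or their exact intersection arrays. For example, we do not exclude $e>2$ in case 3, since such graphs would give no new limit. The thresholds on $d$ depend on $q$ and are not explicit, so the conjecture of [19] with a threshold independent of $q$ is not proved here.
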